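# A short proof of the He–Li–Lü theorem on Navier–Stokes flows with density-dependent viscosity and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Lü proved global existence and exponential decay for the inhomogeneous Navier–Stokes equations on $\mathbb R^3$ with density-dependent viscosity and vacuum, for initial velocities small in $\dot H^\beta$, $\frac12<\beta\le1$. We derive their theorem from one relative energy estimate and one Riccati inequality, without operator interpolation or time-weighted energy estimates. The same proof covers smallness in the critical space $\dot B^{1/2}_{2,1}$.

## 1. Introduction

Let $\mu\in C^1[0,\infty)$ be positive and write $Dw=\frac12(\nabla w+\nabla w^\top)$. On $\mathbb R^3$ we consider
$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\\
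(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(2\mu(\rho)Du)+\nabla P=0 .
\end{gathered}\tag{1}
$$
Let $\|\cdot\|_p$ be the $L^p$ norm, $D^1=\{w\in L^6:\nabla w\in L^2\}$, and $D^1_\sigma$ the divergence-free fields in $D^1$. Fix $q\in(3,\infty)$ and put $p_0=\min\{6,q\}$. The data satisfy
$$
0\le\rho_0\le\bar\rho,\qquad \rho_0\in L^{3/2}\cap H^1,\qquad \nabla\mu(\rho_0)\in L^q,\qquad u_0\in D^1_\sigma. \tag{2}
$$
Put $R=\|\rho_0\|_{3/2}$ and $M=\|\nabla\mu(\rho_0)\|_q$. Let $\underline\mu$ and $\bar\mu$ be the minimum and maximum of $\mu$ on $[0,\bar\rho]$. We assume $R>0$ and $u_0\ne0$, since otherwise $(\rho_0,0,0)$ is the solution.

Write $U=(\nabla u,P)$. A *strong solution* on $[0,T]$ is a solution with $\rho\ge0$ such that, for all $0<\tau<T$ and $2\le p<p_0$,
$$
\begin{gathered}
\rho\in C([0,T];L^{3/2}\cap H^1),\qquad \nabla\mu(\rho)\in C([0,T];L^q),\\
u\in L^\infty(0,T;D^1_\sigma),\qquad \sqrt\rho\,u_t\in L^2(0,T;L^2),\\
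U\in L^\infty(\tau,T;W^{1,p_0})\cap C([\tau,T];H^1\cap W^{1,p}),\qquad U_t\in L^2(\tau,T;L^2\cap L^{p_0}),\\
\sqrt\rho\,u_t,\ \nabla u_t\in L^\infty(\tau,T;L^2),\qquad (\rho u_t)_t\in L^2(\tau,T;L^2).
\end{gathered}\tag{3}
$$
This is the class used in [HLL]. With the unitary Fourier transform, define
$$
K(t)^2=\int\min\{1,t|\xi|^2\}\,|\hat u_0(\xi)|^2\,d\xi,\qquad \kappa=\int_0^1K(t)\,t^{-5/4}\,dt .
$$

**Theorem 1.** *There are $\kappa_0,C>0$, depending only on $q,\bar\rho,\underline\mu,\bar\mu,R,M$, with the following property. If (2) holds and $\kappa\le\kappa_0$, then (1) has a unique global strong solution. With $\sigma=\underline\mu/R$, it satisfies*
$$
\|\nabla\rho(t)\|_2\le2\|\nabla\rho_0\|_2,\qquad \|\nabla\mu(\rho(t))\|_q\le 2M\qquad(t\ge0), \tag{4}
$$
$$
\|\nabla u_t(t)\|_2+\|(\nabla u,P)(t)\|_{H^1\cap W^{1,p_0}}\le C\kappa\,e^{-\sigma t}\qquad(t\ge1). \tag{5}
$$

Since $\min\{1,x\}\le x^\beta$, we have
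$$
\kappa\le\frac4{2\beta-1}\|u_0\|_{\dot H^\beta}\qquad\text{for }\tfrac12<\beta\le1 .
$$
So Theorem 1 contains the main theorem of He, Li and Lü [HLL, Theorem 1.2] in full, with $\varepsilon_0=(2\beta-1)\kappa_0/4$. Numbering refers to the 2017 arXiv version.

### Previous results

Lions [Li] constructed global weak solutions. With vacuum in bounded domains, Cho and Kim [CK] obtained local strong solutions. Huang and Wang [HW] and Zhang [Z] obtained global ones for small $\|\nabla u_0\|_2$. The whole-space theorem is that of [HLL], and Cai, Lü and Peng [CLP] adapted its method to exterior domains. Smallness in critical spaces suffices for constant viscosity [CHW, HSWZ]. It also suffices for variable viscosity without vacuum, under further assumptions on the data [NW].

The proof in [HLL] is the simplest I know of for their theorem. It has four components:

- a bootstrap on both $\|\nabla\mu(\rho)\|_q$ and $\int\|\nabla u\|_2^4\,dt$;
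- an auxiliary linear evolution problem and Stein–Weiss interpolation (their Lemma 3.2);
- separate families of weighted estimates for small and large times (Lemmas 3.3–3.6);
- a long computation with $u_{tt}$, involving derivatives of $\rho$ and $\mu(\rho)$ (Proposition 3.7).

### What is new

1. The energy of $u$ relative to a *time-independent* low-frequency part of $u_0$ gives $\int_0^t\|\nabla u\|_2^2\le CK(t)^2$ directly. This removes the linear problem, the interpolation and the second bootstrap hypothesis.
2. One Riccati inequality for $\|\nabla\dot u\|_2$, where $\dot u$ is the acceleration, replaces all the weighted estimates. It handles small and large times together. The underlying identity has three error terms, none containing a derivative of $\rho$ or $\mu(\rho)$.
3. The conclusion is slightly stronger. The constant in (5) does not depend on $\|\nabla u_0\|_2$ or $\|\nabla\rho_0\|_2$. Also, for data (2), smallness in $\dot B^{1/2}_{2,1}$ suffices: summing $\int_0^\infty\min\{1,2^j\sqrt t\}\,t^{-5/4}dt=8\cdot2^{j/2}$ over dyadic blocks gives $\kappa\le C\|u_0\|_{\dot B^{1/2}_{2,1}}$.

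Several ideas are borrowed. From [HLL] I keep the bootstrap on $\nabla\mu(\rho)$ and the observation that $\rho\in L^{3/2}$ forces exponential decay of the energy. Dividing the Stokes system by $\mu$ follows [CK, HW, HLL]. Energy estimates for $\dot u$ go back to Hoff [H], splitting the datum to Calderón [Ca], and starting from a time of small dissipation to Leray [Le].

Apart from textbook facts, we use only the following local existence theorem. It is also the starting point of [HLL], and we use it in the same purely qualitative form.

**Theorem A** (Lü and Song [LS]). *For data satisfying (2), there is $T_0>0$ such that (1) has a unique strong solution on $[0,T_0]$.*

## 2. Preliminaries

Let $(\rho,u,P)$ be a non-extendable strong solution, defined on $[0,T^*)$. Positive constants $c,C$ depend only on $q,\bar\rho,\underline\mu,\bar\mu,R,M$. We write $\mu=\mu(\rho)$, $(\nabla w)_{ij}=\partial_jw_i$ and $\dot f=D_tf=f_t+u\cdot\nabla f$. Set
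$$
a=\dot u,\qquad E=\|\nabla u\|_2,\qquad Z=\|\sqrt\rho\,a\|_2,\qquad Y=\|\nabla a\|_2,\qquad \Lambda=\|U\|_\infty .
$$
With the stress $\Sigma=2\mu Du-PI$, we have
$$
\rho a=\operatorname{div}\Sigma,\qquad D_t\nabla u=\nabla a-(\nabla u)^2,\qquad g:=\operatorname{div}a=\operatorname{tr}\big((\nabla u)^2\big). \tag{6}
$$

On compact subintervals of $(0,T^*)$, (3) shows that $u$ and $U$ are bounded and uniformly continuous, that $a\in L^\infty_tD^1$, and that $\dot U\in L^2_{t,x}$. So $u$ has a volume-preserving $C^1$ flow, along which $\rho$ and $\mu$ are constant. Consequently $0\le\rho\le\bar\rho$, $\|\rho\|_{3/2}=R$, and
$$
\|\nabla\rho(t)\|_2\le e^{\int_0^t\Lambda}\|\nabla\rho_0\|_2,\qquad \|\nabla\mu(t)\|_q\le e^{\int_0^t\Lambda}M. \tag{7}
$$
To obtain these facts, start the flow at a time $s>0$ and let $s\downarrow0$. The flow also gives $\frac d{dt}\int f_1f_2=\int(\dot f_1f_2+f_1\dot f_2)$ whenever $f_i,\dot f_i\in L^2_{t,x}$.

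For $w\in D^1$, the Sobolev and Korn inequalities give $\|w\|_6\le\|\nabla w\|_2\le\sqrt2\|Dw\|_2$; the sharp Sobolev constant is less than $1$. By Hölder's inequality,
$$
\|\sqrt\rho\,w\|_2^2\le R\|\nabla w\|_2^2,\qquad \|\sqrt\rho\,f\|_{L^{6/5}\cap L^2}\le C\|f\|_2 . \tag{8}
$$

Finally, for each $v\in D^1$,
$$
\int\rho|u-v|^2\longrightarrow\int\rho_0|u_0-v|^2\qquad(t\downarrow0). \tag{9}
$$
Indeed, every sequence $t_n\downarrow0$ has a subsequence along which $u(t_n)$ converges to some $\tilde u$, weakly in $D^1$ and strongly in $L^2_{\rm loc}$. Then $|u(t_n)-v|^2\rightharpoonup|\tilde u-v|^2$ in $L^3$, while $\rho(t_n)\to\rho_0$ in $L^{3/2}$. The initial condition gives $\rho_0\tilde u=\rho_0u_0$, and (9) follows.

Relations involving time derivatives are understood outside one fixed null set of times.

## 3. The energy estimate

For $s\le t\le1$ we have $K(s)\ge(s/t)^{1/2}K(t)$. Inserting this in the definition of $\kappa$ gives
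$$
K(t)\le\kappa\,t^{1/4}\qquad(0<t\le1). \tag{10}
$$

**Lemma 2.** *If $\kappa\le1$, $0<t<T^*$ and $h=\min\{t,1\}$, then*
$$
\int_{t-h}^tE^2\le CK(h)^2e^{-2\sigma t}.
$$

*Proof.* Let $v\in D^1_\sigma$ be independent of time. Put $V=\|\nabla v\|_2$, $w=u-v$ and $F=\int\rho|w|^2$. Since $\dot w=a-u\cdot\nabla v$, (6) gives
$$
\tfrac12F'+\int2\mu|Du|^2=\int2\mu Du:Dv-\int\rho w\cdot(u\cdot\nabla v). \tag{11}
$$
The right side is at most
$$
CEV+\|\rho w\|_3\|u\|_6V\le CEV+CVF^{1/4}(E+V)^{3/2}.
$$
Young's inequality yields
$$
F'+\underline\mu E^2\le CV^2+CV^4F .
$$

Fix $t\le1$ and choose $\hat v=\mathbf 1_{\{t|\xi|^2\le1\}}\hat u_0$. Then $\|u_0-v\|_2^2+tV^2=K(t)^2$, so $tV^4\le1$ by (10). Gronwall's inequality and (9) give $\int_0^tE^2\le CK(t)^2$, which is the claim for $t\le1$.

For $t>1$, take $v=0$ in (11). By (8), $F'\le-2\underline\mu E^2\le-2\sigma F$. Hence
$$
\int_{t-1}^tE^2\le CF(t-1)\le Ce^{-2\sigma t}\|\sqrt{\rho_0}\,u_0\|_2^2 .
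$$
Splitting $u_0$ at $|\xi|=1$ and applying (8) to the low frequencies gives $\|\sqrt{\rho_0}\,u_0\|_2\le CK(1)$. ∎

## 4. The smoothing estimate

In this section we work on a time interval where
$$
\|\nabla\mu\|_q\le2M+1. \tag{12}
$$
Put $\mathcal E=\int\mu|Du|^2$, which is comparable to $E^2$.

**Lemma 3.** *We have*
$$
\|U\|_{H^1}\le CZ,\qquad Z+\|U\|_{W^{1,p_0}}\le CY,\qquad \Lambda^2\le CZY,\qquad \|\nabla u\|_3^2\le CEZ, \tag{13}
$$
$$
\|\nabla(a-u_t)\|_2\le C(\Lambda E+E^{1/2}Z^{3/2}), \tag{14}
$$
$$
\mathcal E'\le C\mathcal E^3,\qquad Z^2\le C(EY+E^6). \tag{15}
$$

*Proof.* By (8), $Z\le CY$ and $\|\rho a\|_{L^{6/5}\cap L^2}\le CZ$. Testing $\rho a=\operatorname{div}\Sigma$ with $u$ gives $E\le CZ$. Its divergence is $\Delta P=\operatorname{div}\operatorname{div}(2\mu Du)-\operatorname{div}(\rho a)$, so $\|P\|_2\le CZ$ too. Dividing the equation by $\mu$ gives
$$
\Delta u-\nabla(P/\mu)=\mu^{-1}\rho a-\mu^{-2}\Sigma\nabla\mu . \tag{16}
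$$
Let $r\in\{2,p_0\}$ and $\frac1k=\frac1r-\frac1q$. The constant-coefficient Stokes estimate and (12) give
$$
\|\nabla U\|_r\le C\|\rho a\|_r+C\|U\|_k .
$$
Because $q>3$, Gagliardo–Nirenberg gives $\|U\|_k\le\epsilon\|\nabla U\|_r+C_\epsilon\|U\|_2$ for every $\epsilon>0$. Therefore $\|\nabla U\|_r\le C(\|\rho a\|_r+Z)$.

The case $r=2$ gives $\|U\|_{H^1}\le CZ$. For $r=p_0$, put $\alpha=\frac32-\frac3{p_0}\in(\frac12,1]$. Hölder's inequality between $L^2$ and $L^6$, together with $Z\le CY$, gives $\|\nabla U\|_{p_0}\le CZ^{1-\alpha}Y^\alpha$. Hence
$$
\Lambda\le C\|U\|_6^{1-\frac1{2\alpha}}\|\nabla U\|_{p_0}^{\frac1{2\alpha}}\le C(ZY)^{1/2}.
$$
Also $\|\nabla u\|_3^2+\|u\|_\infty^2\le CE\|\nabla u\|_6\le CEZ$. This proves (13), and (14) follows from $a-u_t=u\cdot\nabla u$.

Since $D_t\nabla u$ is trace-free, (6) gives
$$
\mathcal E'=\int\Sigma:D_t\nabla u=-Z^2-\int\Sigma:(\nabla u)^2,\qquad Z^2=-\int2\mu Du:\nabla a+\int Pg .
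$$
Both cubic terms are at most $C\|U\|_6\|\nabla u\|_3E\le C(EZ)^{3/2}\le\frac12Z^2+CE^6$ in absolute value. This proves (15). ∎

We now differentiate the momentum equation along the flow. With $\operatorname{sym}$ denoting the symmetric part, define
$$
G=-2\mu\operatorname{sym}\big((\nabla u)^2\big)-\Sigma\nabla u^\top,\qquad S=\dot\Sigma-\Sigma\nabla u^\top=2\mu Da+G-\dot PI,
$$
$$
\Phi=\int\big(\mu|Da|^2+G:\nabla a\big).
$$

**Lemma 4.** *Locally in time, $\sqrt\rho\,\dot a:=D_t(\sqrt\rho\,a)$ belongs to $L^2_{t,x}$, and $\Phi$ has an absolutely continuous representative. With $W=\|\sqrt\rho\,\dot a\|_2$,*
$$
\rho\dot a=\operatorname{div}S,\qquad \Phi'+W^2=\int\big(\dot G:\nabla a+\dot P\dot g-S:(\nabla a\nabla u)\big). \tag{17}
$$

*Proof.* The idea is to apply $D_t$ to $\rho a=\operatorname{div}\Sigma$ and test with $\dot a$, using $\nabla\dot a=D_t\nabla a+\nabla a\nabla u$. We do this with difference quotients, so that only (3) is needed. Norms are taken on compact time intervals, where $S,G,\dot G,\dot g\in L^2_{t,x}$.

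Let $X_\theta(t,x)$ be the position at time $t+\theta$ of the particle that is at $x$ at time $t$. Its Jacobian matrix satisfies $J_\theta=I+\theta\nabla u+o(\theta)$ uniformly. Put
$$
f^\theta=f(t+\theta,X_\theta),\qquad f_\delta=\frac1\delta\int_0^\delta f^\theta\,d\theta,\qquad b=\frac{a^\delta-a}\delta .
$$
For $f\in L^2_{t,x}$, both $f^\delta$ and $f_\delta$ tend to $f$ in $L^2_{t,x}$ as $\delta\downarrow0$, and $D_tf_\delta=(f^\delta-f)/\delta$. Averaging commutes with $D_t$ and with multiplication by functions of $\rho$.

A change of variables (Piola's identity) gives $\rho a^\theta=\operatorname{div}(\Sigma^\theta J_\theta^{-\top})$. From $\partial_\theta J_\theta=(\nabla u)^\theta J_\theta$ we get $\partial_\theta(\Sigma^\theta J_\theta^{-\top})=S^\theta J_\theta^{-\top}$. Also $\nabla(a^\delta)=(\nabla a)^\delta J_\delta$. Thus, with errors measured in $L^2_{t,x}$,
$$
\rho b=\operatorname{div}\big(S_\delta+O(\delta)\big),\qquad \nabla b=D_t(\nabla a)_\delta+\nabla a\nabla u+o(1),\qquad \delta\nabla b=o(1).
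$$
Test the first relation with $b\in D^1$. Use the other two, the formula for $S$, and $\operatorname{tr}\nabla a=g$. For $\Phi_\delta=\int\big(\mu|(Da)_\delta|^2+G_\delta:(\nabla a)_\delta\big)$ this gives
$$
\Phi_\delta'+\int\rho|b|^2=\int\big(\dot G:\nabla a+\dot P\dot g-S:(\nabla a\nabla u)\big)+o(1)\quad\text{in }L^1_t .
$$
Since $\Phi_\delta\to\Phi$ in $L^1_t$, integration against a time cutoff bounds $\sqrt\rho\,b$ in $L^2_{t,x}$. Now $\sqrt\rho\,b$ is the difference quotient of $\sqrt\rho\,a$ along the flow. Hence $D_t(\sqrt\rho\,a)\in L^2_{t,x}$, and $\sqrt\rho\,b$ converges to it strongly. Letting $\delta\downarrow0$ proves (17). ∎

**Proposition 5.** *If $m>0$ and $E\le m$ on $(s,t]$, then*
$$
Y(t)\le C\Big(m^5+\frac m{t-s}\Big),\qquad \Lambda(t)\le C\Big(m^4+\frac m{(t-s)^{3/4}}\Big).
$$

*Proof.* At each time in $(s,t]$ put
$$
y=\max\{Y,m^5\},\qquad \omega=y/m,\qquad \eta=(m^5/y)^{1/4}\le1 .
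$$
Every nonlinear term will carry a factor $\eta$, which is small when $Y$ is large. By (15), $Z^2\le Cmy$. So (13) gives
$$
Z\le Cy\omega^{-1/2},\qquad \Lambda\le Cm^{1/4}y^{3/4}=C\eta\omega,\qquad \|\nabla u\|_3\le C\eta\omega^{1/2}. \tag{18}
$$
Consequently
$$
\|G\|_2\le C\Lambda E\le C\eta y,\qquad \|D_t\nabla u\|_2\le Cy,\qquad \tfrac12\underline\mu Y^2-C\eta y^2\le\Phi\le Cy^2. \tag{19}
$$

*The pressure.* By (17), $\Delta\dot P=\operatorname{div}\operatorname{div}(2\mu Da+G)-\operatorname{div}(\rho\dot a)$. Hence $\dot P=\pi_1+\pi_2$ with $\|\pi_1\|_2\le Cy$ and $\|\pi_2\|_6\le\|\nabla\pi_2\|_2\le CW$. By (18),
$$
\|\dot P\nabla u\|_2\le C\eta(\omega y+\omega^{1/2}W). \tag{20}
$$

*The error terms.* Since $\dot\mu=0$, we have $|\dot G|\le C(|U||D_t\nabla u|+|\dot P||\nabla u|)$ and $|\dot g|\le2|\nabla u||D_t\nabla u|$. So each of the three error terms in (17) is at most $C(\Lambda y+\|\dot P\nabla u\|_2)y$, and
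$$
\Phi'+W^2\le C\eta(\omega y^2+\omega^{1/2}yW). \tag{21}
$$

*The dissipation.* Test $\rho\dot a=\operatorname{div}S$ with $a$ at a fixed time. Since $|g|\le|\nabla u|^2$, (18)–(20) give
$$
\underline\mu Y^2\le ZW+\|G\|_2Y+m\|\dot P\nabla u\|_2\le Cy\omega^{-1/2}W+C\eta y^2. \tag{22}
$$

*The Riccati inequality.* Let $\eta_0\in(0,1)$ be a sufficiently small constant, and suppose $\eta\le\eta_0$. Then $y=Y$, and (22) gives $\omega^{1/2}y\le CW$. The right side of (21) is therefore at most $C\eta W^2\le\frac12W^2$. With (19) we obtain
$$
cY^2\le\Phi\le CY^2,\qquad \Phi'\le-\tfrac12W^2\le-\frac cm\,\Phi^{3/2}\qquad\text{whenever }\eta\le\eta_0 . \tag{23}
$$
If instead $\eta>\eta_0$, then $y\le Cm^5$ and $\Phi\le C_0m^{10}$ for a constant $C_0$.

Thus (23) holds wherever $\Phi>C_0m^{10}$, and $\Phi$ decreases there. If $\Phi(t)>C_0m^{10}$, it follows that $\Phi>C_0m^{10}$ on all of $(s,t]$. Integrating $(\Phi^{-1/2})'\ge c/m$ then gives $\Phi(t)\le Cm^2(t-s)^{-2}$. In every case $y(t)\le C(m^5+m/(t-s))$. The bound on $\Lambda$ follows from (18). ∎

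## 5. Proof of Theorem 1

Let $T_1>0$ be the supremum of the times $T<T^*$ such that (12) holds on $[0,T]$. Take $0<t<T_1$ and put $h=\min\{t,1\}$.

By Lemma 2 there is $s\in(t-h,t-h/2)$ with $E(s)^2\le Ch^{-1}K(h)^2e^{-2\sigma t}$. By (10), $h\,\mathcal E(s)^2\le C\kappa^4$. If $\kappa_0$ is small, the inequality $\mathcal E'\le C\mathcal E^3$ therefore gives $\mathcal E\le2\mathcal E(s)$ on $[s,t]$. So on $[s,t]$,
$$
E\le m:=Ch^{-1/2}K(h)e^{-\sigma t},\qquad\text{and}\qquad hm^4\le C\kappa^4\le1 .
$$
Proposition 5 yields
$$
Y(t)\le CK(h)\,h^{-3/2}e^{-\sigma t},\qquad \Lambda(t)\le CK(h)\,h^{-5/4}e^{-\sigma t}. \tag{24}
$$
By the definition of $\kappa$ and (10), after decreasing $\kappa_0$,
$$
\int_0^{T_1}\Lambda\,dt\le C\kappa\le\log2 .
$$
Now (7) gives (4) on $[0,T_1)$. This improves (12) strictly, so $T_1=T^*$ by continuity.

If $T^*$ were finite, then $E$, $Y$, $\|\nabla\rho\|_2$ and $\|\nabla\mu\|_q$ would be bounded near $T^*$. The usual continuation principle, proved in the appendix, would then extend the solution. Hence $T^*=\infty$.

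For $t\ge1$, (24) gives $Y(t)\le C\kappa e^{-\sigma t}$. By (13) and (14), the left side of (5) is at most $C(Y+Y^2)$. This proves (5) for almost every $t\ge1$. By weak lower semicontinuity, the bound on $U$ holds for every $t\ge1$. By averaging in time, the bound on $\nabla u_t$ holds at every $t\ge1$ where this derivative is defined.

Finally, if two global strong solutions agree up to a time $t_0\ge0$, Theorem A applied at $t_0$ shows that they agree a little longer. By continuity they agree for all time. ∎

## Appendix. The continuation principle

**Lemma 6.** *Let $T^*<\infty$. A strong solution on $[0,T^*)$ extends beyond $T^*$ if $E$, $Y$, $\|\nabla\rho\|_2$ and $\|\nabla\mu\|_q$ are bounded near $T^*$.*

If one grants that $T_0$ in Theorem A depends only on bounds for the norms in (2), this is immediate: restart shortly before $T^*$. We give a proof that does not use this information. Constants may now depend on the solution.

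*Step 1. If these four quantities are bounded on a bounded open time interval, then all the regularity in (3) holds up to its endpoints.*

By Lemma 3, $U$ is bounded in $H^1\cap W^{1,p_0}$, $u$ in $W^{1,\infty}$, and $u_t$ in $D^1$. By (19) and (21), $W\in L^2_t$. Differentiating $\rho a=\operatorname{div}\Sigma$ in $t$ shows that $\Theta=2\mu Du_t-P_tI+H$ is divergence-free, where
$$
H=2\mu_tDu+\rho a\otimes u-\nabla\Delta^{-1}(\rho\dot a),\qquad \|H\|_{L^2\cap L^{p_0}}\le C(1+W).
$$
Here we used $\mu_t=-u\cdot\nabla\mu$ and (8). From $\operatorname{div}\operatorname{div}\Theta=0$ we get $\|P_t\|_2\le C(1+W)$. As in (16),
$$
\Delta u_t-\nabla(P_t/\mu)=-\operatorname{div}(H/\mu)-\mu^{-2}\Theta\nabla\mu .
$$
The Stokes and Sobolev estimates give $\|U_t\|_{p_0}\le C\|H\|_{p_0}+C\|\Theta\|_k$, where $\frac1k=\frac1{p_0}+\frac13-\frac1q$. Since $2<k<p_0$, we may interpolate and absorb to get $\|U_t\|_{L^2\cap L^{p_0}}\le C(1+W)$. In particular $a\in L^2_tL^\infty$, so
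$$
(\rho u_t)_t=\rho\dot a-u\cdot\nabla(\rho a)-(\rho u\cdot\nabla u)_t\in L^2_{t,x}.
$$

Transport by the Lipschitz field $u$ gives the continuity of $\rho$ and $\nabla\mu$ up to the endpoints. The bounds above give continuity of $U$ in $L^2\cap L^\infty$ and of $\rho a$ in $L^2$. Then (16) gives continuity of $U$ in $H^1$, and interpolation gives it in $W^{1,p}$ for $2\le p<p_0$.

*Step 2. Restarting at $T^*$ creates no initial layer.*

Shift time so that $T^*=0$. Step 1 provides left limits $\rho_*,\mu_*,u_*,P_*$. Let $u_1\in D^1_\sigma$ be a weak limit of $u_t$ along a sequence $t\uparrow0$. Then
$$
\rho_*(u_1+u_*\cdot\nabla u_*)=\operatorname{div}(2\mu_*Du_*)-\nabla P_* .
$$
Define the solution on $(0,T_0]$ by Theorem A with data $(\rho_*,u_*)$. Put $v=u_*+tu_1$ and $w=u-v$. Subtracting the last equation from the momentum equation gives
$$
\rho(\dot w+w\cdot\nabla v)-\operatorname{div}(2\mu Dw)+\nabla(P-P_*)=f, \tag{25}
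$$
$$
f=\rho_*(u_1+u_*\cdot\nabla u_*)-\rho(u_1+v\cdot\nabla v)+\operatorname{div}(2\mu Dv-2\mu_*Du_*).
$$
Since $u$ is bounded in $L^6$, the transport equations give $\|\rho-\rho_*\|_{3/2}+\|\mu-\mu_*\|_{6q/(q+6)}\le Ct$. Also $\nabla u_*\in L^2\cap L^\infty$, and $\|\rho\,\varphi\cdot\nabla\psi\|_{6/5}\le C\|\nabla\varphi\|_2\|\nabla\psi\|_2$ for $\varphi,\psi\in D^1$. Hence $\|f\|_{(D^1)'}\le Ct$.

Testing (25) with $w$ and estimating as in Lemma 2 gives
$$
\frac d{dt}\|\sqrt\rho\,w\|_2^2+\underline\mu\|\nabla w\|_2^2\le Ct^2+C\|\sqrt\rho\,w\|_2^2 .
$$
By (9), $\|\sqrt\rho\,w\|_2\to0$ as $t\downarrow0$, so $\int_0^t\|\nabla w\|_2^2\le Ct^3$. Put $\ell=t+\|\nabla w\|_2$. This bound, and testing (25) with $w_t$ at a fixed time, give
$$
\int_0^t\ell\le Ct^2,\qquad \|\sqrt\rho\,w_t\|_2^2\le C\ell\,\|\nabla w_t\|_2 . \tag{26}
$$

Now use the proof of Proposition 5, with $m$ a bound for $E$ on $(0,T_0]$. Wherever $\Phi$ exceeds a large constant, (23) holds, and (14), (18), (19) give $\|G\|_2+\|\nabla(w_t-a)\|_2\le CY^{3/4}$. At such times, testing $\rho\dot a=\operatorname{div}S$ with the divergence-free field $w_t$ gives
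$$
Y^2\le CW\|\sqrt\rho\,w_t\|_2\le CW(\ell Y)^{1/2}.
$$
Thus $W^2\ge cY^3/\ell$, and (23) improves to $(\Phi^{-1/2})'\ge c/\ell$. If $\Phi(t)$ exceeds the large constant, then as before $\Phi$ exceeds it on all of $(0,t]$. By Cauchy–Schwarz and (26),
$$
\Phi(t)^{-1/2}\ge c\int_0^t\ell^{-1}\ge ct^2\Big/\int_0^t\ell\ge c .
$$
So $Y$ is bounded on $(0,T_0)$, and Step 1 applies there too.

By (26), $\nabla w\to0$ and $\sqrt\rho\,w_t\to0$ in $L^2$ along a sequence $t\downarrow0$. The right limits of $\nabla u$ and $\rho u_t$ therefore equal the left limits $\nabla u_*$ and $\rho_*u_1$. By the momentum equation, the two limits of $P$ agree as well. The two pieces thus join to form a strong solution. ∎

## References

[CLP] G. Cai, B. Lü, Y. Peng, *Global strong solutions to density-dependent viscosity Navier–Stokes equations in 3D exterior domains*, arXiv:2205.05925.

[Ca] C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990), 179–200.

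[CK] Y. Cho, H. Kim, *Unique solvability for the density-dependent Navier–Stokes equations*, Nonlinear Anal. 59 (2004), 465–489.

[CHW] W. Craig, X. Huang, Y. Wang, *Global wellposedness for the 3D inhomogeneous incompressible Navier–Stokes equations*, J. Math. Fluid Mech. 15 (2013), 747–758.

[HSWZ] T. Hao, F. Shao, D. Wei, Z. Zhang, *Global well-posedness of inhomogeneous Navier–Stokes equations with bounded density*, arXiv:2406.19907.

[HLL] C. He, J. Li, B. Lü, *On the Cauchy problem of 3D nonhomogeneous Navier–Stokes equations with density-dependent viscosity and vacuum*, arXiv:1709.05608. Published as *Global well-posedness and exponential stability of 3D Navier–Stokes equations with density-dependent viscosity and vacuum in unbounded domains*, Arch. Ration. Mech. Anal. 239 (2021), 1809–1835.

[H] D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.

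[HW] X. Huang, Y. Wang, *Global strong solution of 3D inhomogeneous Navier–Stokes equations with density-dependent viscosity*, J. Differential Equations 259 (2015), 1606–1627.

[Le] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.

[Li] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.

[LS] B. Lü, S. Song, *On local strong solutions to the three-dimensional nonhomogeneous Navier–Stokes equations with density-dependent viscosity and vacuum*, Nonlinear Anal. Real World Appl. 46 (2019), 58–81.

[NW] D. Niu, L. Wang, *On the global well-posedness of 3D inhomogeneous incompressible Navier–Stokes system with density-dependent viscosity*, arXiv:2401.09850.

[Z] J. Zhang, *Global well-posedness for the incompressible Navier–Stokes equations with density-dependent viscosity coefficient*, J. Differential Equations 259 (2015), 1722–1742.
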